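\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsthm,amssymb,amsmath}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathfrak H}
\newcommand{\Hecke}{\mathcal H}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[A short proof of generalized Maass relations]
{A short proof of the generalized Maass relations for the Miyawaki-Ikeda lift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hayashida found relations of Maass type among the Fourier-Jacobi coefficients of
Siegel-Eisenstein series and of Duke-Imamoglu-Ibukiyama-Ikeda lifts. From them he
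deduced the standard $L$-function of the Miyawaki-Ikeda lift of two elliptic modular forms.
We give a short proof of these results for all degrees, indices and primes.
The relations are the Fourier-Jacobi expansion of one identity between Hecke operators
of $\Sp_n$ and of $\Sp_1$. For the Eisenstein series this identity holds term by term,
and it comes down to transposing a $2\times2$ matrix.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
In degree two, the Maass relation describes the Fourier-Jacobi coefficients of a
Siegel-Eisenstein series or a Saito-Kurokawa lift by means of index-shift maps
(cf.~\cite{EZ}). Yamazaki~\cite{Ya1} extended it to Siegel-Eisenstein series of every degree,
for the index-shift map of similitude $p$. In~\cite{Ya2} he treated the maps of similitude
$p^2$ on Jacobi-Eisenstein series of index one. Hayashida~\cite{Ha} obtained relations of
similitude $p^2$ for every index. He carried them over to the Duke-Imamoglu-Ibukiyama-Ikeda
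lifts of~\cite{Ik1} and used them to compute the standard $L$-function of the Miyawaki-Ikeda
lift of two elliptic modular forms. This $L$-function had first been determined by
Ikeda~\cite{Ik2}, in greater generality, through $p$-adic representation theory
(see also Atobe~\cite{At}).

The proof in~\cite{Ha} writes each Fourier-Jacobi coefficient as a sum of Jacobi-Eisenstein
series, by a theorem of B\"ocherer~\cite{Bo}. The action of the index-shift maps on these series
is found from Yamazaki's double coset decomposition, Gauss sums over symmetric matrices of
given rank, the Siegel $\Phi$-operator and a linear independence lemma. The series are then
recombined, with cases depending on the power of $p$ in the index.

In this article we reach the same results without any of these steps:
\begin{enumerate}
\item we show that, on the Siegel-Eisenstein series of degree $n+1$, each Hecke operator of
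$\Sp_n$ acts as a certain Hecke operator of the complementary $\Sp_1$, and we read off the
generalized Maass relation for all indices at once (Theorem~\ref{thm:eis});
\item we transfer this identity to the Duke-Imamoglu-Ibukiyama-Ikeda lifts by means of a
Laurent polynomial in one variable (Theorem~\ref{thm:lift});
\item we restrict it to the block diagonal and obtain the eigenvalues and the Satake parameters
of the Miyawaki-Ikeda lifts (Theorem~\ref{thm:miyawaki} and Corollary~\ref{cor:L}).
\end{enumerate}

The idea of regarding a Maass relation as an equality between two embedded Hecke operators is due
to Heim~\cite{He1}. In~\cite{He2} he proved this equality for Eisenstein series of degree two,
using Garrett's coset decomposition~\cite{Ga}; his result contains the case $n=1$ of
Proposition~\ref{prop:dual}. Garrett and Heim~\cite{GH} established such a Hecke duality for
$\Sp_n\times\Sp_n$, for degenerate principal series and for Ikeda's lifts. Duality properties
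of the restriction to the block diagonal also appear in~\cite{He3}.

Several of our tools are also borrowed. The description of an Eisenstein series by heights of
subspaces is standard (cf.~\cite{FMT}), and our normal form for Lagrangian subspaces is of the
kind used in the doubling method~\cite{Ga}. The transposition is a variant of Gelfand's trick.
Interpolation in the weight is Ikeda's method~\cite{Ik1} and is used in~\cite{Ha} as well.
Our contribution is to recognize Hayashida's relations as a Hecke duality for
$\Sp_n\times\Sp_1$ and to prove this duality term by term.

\subsection{}\label{ss:results}
We now state the results, which are Theorems 1.1--1.3 and Corollary 1.4 of~\cite{Ha}.
Fix a prime $p$ and an integer $n\ge1$. Let $\HH_n$ be the Siegel upper half space, put
$\Gamma_n=\Sp_n(\Z)\subset \mathrm{SL}_{2n}(\Z)$, and write $e(x)=e^{2\pi i\operatorname{tr}x}$.
For even $k>n+2$ consider the absolutely convergent series
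\[
 E_k^{(n+1)}(Z)=\sum_{\smat ABCD\in\Gamma_{n+1,0}\backslash\Gamma_{n+1}}\det(CZ+D)^{-k}
 =\sum_{m\ge0}e_{k,m}^{(n)}(\tau,z)\,e(m\omega).
\]
Here $\Gamma_{n+1,0}$ is the subgroup given by $C=0$, and
$Z=\smat{\tau}{z}{{}^tz}{\omega}$ with $\tau\in\HH_n$ and $\omega\in\HH_1$.
The index-shift maps $V_{l,n-l}(p^2)$ and $U(d)$ and the Hecke operators $T_{l,n-l}(p^2)$
are recalled in Section~\ref{ss:hecke}.

For $l\ge2$ let $B_l(X)=(b_{t,j})_{0\le t\le l-1,\;0\le j\le l}$ be the matrix with entries
\[
 b_{t,j}=\begin{cases}
 p^{j-l}X&\text{if }t=j,\\
 1+p^{j-1-l}(p-1)X+X^2&\text{if }t=j-1,\\
 p^{j-1-l}(p^{2l-2j+2}-1)X&\text{if }t=j-2,\\
 0&\text{otherwise.}\end{cases}
\]
The product $\mathbf B_n(Y)=B_2(p^2Y)B_3(p^3Y)\cdots B_n(p^nY)$ has size $2\times(n+1)$;
for $n=1$ it is the identity matrix. The matrices which occur in~\cite{Ha} are
\begin{gather*}
 A_{2,n+1}^{p,k}=\mathbf B_n(p^{-k}),\qquad
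 A'_{2,2n}(X)=X^{2-2n}\,\mathbf B_{2n-1}(p^{-n-\frac12}X),\\
 R_{k,m}=\begin{pmatrix}0&1\\ p^{-k}&p^{-k}(-1+p\,\delta_{p|m})\\ 0&p^{-2k+2}\end{pmatrix},
\end{gather*}
where $\delta_{p|m}$ is $1$ if $p\mid m$ and $0$ otherwise.
A Fourier-Jacobi coefficient whose index is not an integer is understood to be zero.

\begin{theorem}\label{thm:eis}
For every $m\ge0$,
\begin{multline*}
 e_{k,m}^{(n)}|\bigl(V_{0,n}(p^2),\dots,V_{n,0}(p^2)\bigr)\\
 =\Bigl(e_{k,m/p^2}^{(n)}|U(p^2),\ e_{k,m}^{(n)}|U(p),\ e_{k,mp^2}^{(n)}\Bigr)
 R_{k,m}\,A_{2,n+1}^{p,k}.
\end{multline*}
\end{theorem}

Next let $k$ be any positive integer with $k\equiv n\pmod2$. Let $f\in S_{2k}(\Gamma_1)$ be a
normalized Hecke eigenform whose $q$-th coefficient is $q^{k-1/2}(\alpha_q+\alpha_q^{-1})$ for
each prime $q$. Let
\[
 F(Z)=\sum_{m\ge1}\phi_m(\tau,z)\,e(m\omega)\in S_{k+n}(\Gamma_{2n})
\]
be a Duke-Imamoglu-Ibukiyama-Ikeda lift of $f$.

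\begin{theorem}\label{thm:lift}
For every $m\ge1$,
\begin{multline*}
 \phi_m|\bigl(V_{0,2n-1}(p^2),\dots,V_{2n-1,0}(p^2)\bigr)\\
 =p^{-(n-1)(2k-1)}\Bigl(\phi_{m/p^2}|U(p^2),\ \phi_m|U(p),\ \phi_{mp^2}\Bigr)
 R_{k+n,m}\,A'_{2,2n}(\alpha_p).
\end{multline*}
\end{theorem}

Finally let $g\in S_{k+n}(\Gamma_1)$ be a normalized Hecke eigenform with $p$-th coefficient
$p^{(k+n-1)/2}(\beta_p+\beta_p^{-1})$, and let $g|T_{1,0}(p^2)=\lambda_g(p^2)g$.
The Miyawaki-Ikeda lift is the Petersson product in the variable $\omega$
\[
 \mathcal F_{f,g}(\tau)=\bigl\langle F\smat\tau00\omega,\ g(\omega)\bigr\rangle
 \in S_{k+n}(\Gamma_{2n-1}).
\]

\begin{theorem}\label{thm:miyawaki}
We have
\begin{multline*}
 \mathcal F_{f,g}|\bigl(T_{0,2n-1}(p^2),\dots,T_{2n-1,0}(p^2)\bigr)\\
 =p^{2nk+n-1}\bigl(p^{-k-n},\ p^{-2k-2n+2}\lambda_g(p^2)\bigr)A'_{2,2n}(\alpha_p)\,\mathcal F_{f,g}.
\end{multline*}
\end{theorem}

\begin{cor}\label{cor:L}
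If $\mathcal F_{f,g}\neq0$, then its Satake parameters at $p$ are
\[
 \{\mu_1^{\pm1},\dots,\mu_{2n-1}^{\pm1}\}
 =\{\beta_p^{\pm2},\ \alpha_p^{\pm1}p^{\frac32-n},\ \alpha_p^{\pm1}p^{\frac52-n},\dots,
 \alpha_p^{\pm1}p^{n-\frac32}\},
\]
and
\[
 L(s,\mathcal F_{f,g},\mathrm{st})=L(s,g,\mathrm{Ad})\prod_{i=1}^{2n-2}L(s+k+n-1-i,f).
\]
\end{cor}

Beyond textbook facts on the symplectic group and its Hecke algebra, we quote only the formulas
for the Fourier coefficients of $F$ and of the Eisenstein series. They are stated in
Section~\ref{ss:fourier} and are not needed for Theorem~\ref{thm:eis}.

Section~\ref{sec:operators} introduces the operators and explains the matrix $\mathbf B_n(Y)$.
Section~\ref{sec:lagrangian} contains the main argument. Theorem~\ref{thm:eis} is deduced in
Section~\ref{sec:maass}, and the other three statements in Section~\ref{sec:lifts}.

\section{Operators on Siegel modular forms and Jacobi forms}\label{sec:operators}

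\subsection{Symbols}
Let $W_n=\Q^{2n}$ be the space of row vectors, with standard basis $u_1,\dots,u_n,v_1,\dots,v_n$
and the alternating form given by $J_n=\smat0{1_n}{-1_n}0$. Matrices act on the right.
The group $\Gamma_n$ is transitive on the totally isotropic subspaces of $W_n$ of each dimension.

We write $W_{n+1}=W_n\perp\langle u_{n+1},v_{n+1}\rangle$. The actions on the two summands give
embeddings $M\mapsto M^\uparrow$ of $\Sp_n$ and $M\mapsto M^\downarrow$ of $\Sp_1$ into
$\Sp_{n+1}$, and their images commute. As usual,
$(G|_kM)(Z)=\det(CZ+D)^{-k}G(M\cdot Z)$ for $M=\smat ABCD$.

\subsection{Hecke operators and index-shift maps}\label{ss:hecke}
The Hecke algebra $\Hecke_n$ consists of the finite $\C$-linear combinations of cosets
$\Gamma_nM$, with $M\in\Sp_n(\Z[1/p])$, which are invariant under right multiplication by
$\Gamma_n$. It is spanned by the double cosets; see~\cite{An} for its basic properties.
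Maps on $\Hecke_n$ will be defined on single cosets and extended linearly.

On a modular form $G$ of weight $k$ and degree $n$, the coset $\Gamma_nM$ acts by $G|_kM$.
If $G$ has degree $n+1$, we define $G|T^\uparrow$ for $T\in\Hecke_n$ by means of $G|_kM^\uparrow$,
and $G|T^\downarrow$ for $T\in\Hecke_1$ by means of $G|_kM^\downarrow$. For $0\le l\le n$ put
\[
 S_l^{(n)}=\Gamma_n\diag(p^{-1}1_l,\,1_{n-l},\,p1_l,\,1_{n-l})\Gamma_n\in\Hecke_n .
\]
By the symplectic elementary divisor theorem, a symplectic matrix $M$ lies in $S_l^{(n)}$ if and
only if $pM$ is integral and has rank $l$ modulo $p$. In the normalization of~\cite{Ha},
\begin{equation}\label{eq:T}
 G|T_{l,n-l}(p^2)=p^{n(k-n-1)}\,G|S_l^{(n)}.
\end{equation}
The element $S_0^{(n)}$ is the identity. The algebra $\Hecke_1$ is generated by
\begin{equation}\label{eq:S}
 S:=S_1^{(1)}=\Gamma_1\smat p00{1/p}+\sum_{b=1}^{p-1}\Gamma_1\smat1{b/p}01
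 +\sum_{b=0}^{p^2-1}\Gamma_1\smat{1/p}{b/p}0p .
\end{equation}

Let $\phi$ be a Jacobi form of weight $k$, index $m$ and degree $n$. Put
$(\phi|U(d))(\tau,z)=\phi(\tau,dz)$. For $M=\smat ABCD$ of similitude $\nu>0$ put
\begin{multline*}
 (\phi|_{k,m}M)(\tau,z)\\
 =\det(C\tau+D)^{-k}\,e\bigl(-\nu m\,{}^tz(C\tau+D)^{-1}Cz\bigr)\,
 \phi\bigl(M\cdot\tau,\ \nu\,{}^t(C\tau+D)^{-1}z\bigr).
\end{multline*}
Then $\phi|V_{l,n-l}(p^2)$ is defined as the sum of $\phi|_{k,m}(pM)$ over the cosets
$\Gamma_nM\subset S_l^{(n)}$. For symplectic $M$ the definitions give
\begin{equation}\label{eq:V}
\begin{split}
 \bigl(\phi\,e(m\omega)\bigr)|_kM^\uparrow&=(\phi|_{k,m}M)\,e(m\omega),\\
 \phi|_{k,m}(pM)&=p^{-nk}(\phi|_{k,m}M)|U(p).
\end{split}
\end{equation}

\subsection{The Satake isomorphism and the Zharkovskaya map}\label{ss:satake}
Every coset in $\Gamma_n\backslash\Sp_n(\Z[1/p])$ has a representative
$M=\smat{{}^tD^{-1}}B0D$ in which $D$ is upper triangular with diagonal entries
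$p^{a_1},\dots,p^{a_n}$. We call such an $M$ \emph{triangular}. The Satake isomorphism
$\varphi_n$ is given by $\Gamma_nM\mapsto\prod_j(X_j/p^j)^{a_j}$.
The Satake parameters of an eigenform $G$ are characterized, up to permutations and inversions, by
\[
 G|T=\varphi_n(T)(\mu_1,\dots,\mu_n)\,G\qquad(T\in\Hecke_n).
\]
The Euler factor of $L(s,G,\mathrm{st})$ at $p$ is the inverse of
$(1-p^{-s})\prod_j(1-\mu_jp^{-s})(1-\mu_j^{-1}p^{-s})$. The same expression with $n=1$ and
$\mu_1=\beta_p^2$ defines $L(s,g,\mathrm{Ad})$.

Triangular matrices stabilize the totally isotropic subspace $I=\langle v_2,\dots,v_n\rangle$.
For any $M\in\Sp_n(\Z[1/p])$ which stabilizes $I$, define $a(M)\in\Z$ by
$|\det(M|_I)|=p^{a(M)}$. Let $M^*\in\Sp_1(\Z[1/p])$ be the matrix of $M$ on $I^\perp/I$ in the
basis $u_1,v_1$. For $Y\in\C^\times$ put
\[
 \Psi_Y(\Gamma_nM)=Y^{a(M)}\,\Gamma_1M^*.
\]
Both $a$ and $M\mapsto M^*$ are homomorphisms. On the stabilizer of $I$ in $\Gamma_n$, the first
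vanishes and the second has image $\Gamma_1$. Hence $\Psi_Y$ is well defined and maps
$\Hecke_n$ to $\Hecke_1$. It is an iterate of Zharkovskaya's map~\cite{Zh}.
If $M$ is triangular, then $a(M)=a_2+\dots+a_n$ and $M^*=\smat{p^{-a_1}}{*}{0}{p^{a_1}}$. Therefore
\begin{equation}\label{eq:satake}
 \varphi_1(\Psi_YT)(X)=\varphi_n(T)(X,p^2Y,\dots,p^nY).
\end{equation}

The next formula is due to Krieg~\cite{Kr} and is quoted in~\cite{Ha}. It serves only to
identify the constants in the theorems. We include a proof for completeness.

\begin{lemma}[Krieg]\label{lem:krieg}
We have $\bigl(\Psi_YS_0^{(n)},\dots,\Psi_YS_n^{(n)}\bigr)=Y^{1-n}\,(1,S)\,\mathbf B_n(Y)$.
\end{lemma}

\begin{proof}
The construction of $\Psi_Y$, with $\langle v_l\rangle$ in place of $I$, gives a map
$\Hecke_l\to\Hecke_{l-1}$. The composite of these maps for $l=n,\dots,2$ is $\Psi_Y$.
So it suffices to show that the coefficient of $S_t^{(l-1)}$ in the image of $S_j^{(l)}$ is
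$Y^{-1}b_{t,j}(p^lY)$. No other double coset occurs in this image, since $pS_j^{(l)}$ consists of
integral matrices.

Put $r=l-1-t$ and $M'=\diag(p^{-1}1_t,1_r,p1_t,1_r)$. Order the basis of $W_l$ so that $u_l$ is
first and $v_l$ is last. The cosets which map to a multiple of $\Gamma_{l-1}M'$ are represented by
\[
 M=\begin{pmatrix}p^{-a}&\xi&s\\0&M'&\eta\\0&0&p^a\end{pmatrix},\qquad
 \begin{aligned}
 \xi&=(\xi_1,\xi_2,\xi_3,\xi_4),\\
 \eta&=p^aM'J_{l-1}{}^t\xi=p^a\,{}^t(p^{-1}\xi_3,\ \xi_4,\ -p\xi_1,\ -\xi_2).
 \end{aligned}
\]
Here $\xi$ runs modulo $\Z^{2l-2}M'=p^{-1}\Z^t\times\Z^r\times p\Z^t\times\Z^r$, the entry $s$
runs modulo $p^a\Z$, and the coset has weight $Y^a$. If $pM$ is integral, then $|a|\le1$ and we
may take $\xi_1=0$. We count these cosets according to the rank $j$ of $pM$ modulo $p$.
\begin{itemize}
\item If $a=-1$, there is one coset, given by $\xi=0$ and $s=0$. It has $j=t+1$.
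\item If $a=1$, the only condition is that $p\xi$ and $ps$ be integral. There are
$p^{2r+2t+2}=p^{2l}$ cosets, all with $j=t+1$.
\item If $a=0$, then $\xi_3\in(\Z/p\Z)^t$ and $(\xi_2,\xi_4,s)\in(p^{-1}\Z/\Z)^{2r+1}$.
The $p^{t+1}(p^{2r}-1)$ cosets with $(\xi_2,\xi_4)\ne0$ have $j=t+2$. Of the others, the
$p^t(p-1)$ cosets with $s\ne0$ have $j=t+1$, and the $p^t$ cosets with $s=0$ have $j=t$.
\end{itemize}
For $j=t$, $t+1$, $t+2$ the coefficients are thus
\[
 p^t,\qquad Y^{-1}+p^t(p-1)+p^{2l}Y,\qquad p^{t+1}(p^{2r}-1),
\]
and these are the values of $Y^{-1}b_{t,j}(p^lY)$.
\end{proof}

\section{Siegel-Eisenstein series}\label{sec:lagrangian}

In this section we compare the actions of $\Hecke_n$ and $\Hecke_1$ on $E=E_k^{(n+1)}$.

\subsection{A sum over Lagrangian subspaces}
For $0\ne x\in\bigwedge^{n+1}W_{n+1}$ let $c(x)\in\Q_{>0}$ be the greatest common divisor of the
coordinates of $x$ in the standard basis. Thus $c(\lambda x)=|\lambda|c(x)$ for
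$\lambda\in\Q^\times$, and $c(x\gamma)=c(x)$ for $\gamma\in\Gamma_{n+1}$.
If $x$ is the exterior product of the rows of an $(n+1)\times(2n+2)$ matrix $(C\ D)$,
put $j(x,Z)=\det(CZ+D)$.

For each Lagrangian (that is, maximal totally isotropic) subspace $L\subset W_{n+1}$ choose a
generator $x_L$ of the line $\bigwedge^{n+1}L$. Since $k$ is even, $c(x_L)^kj(x_L,Z)^{-k}$ does
not depend on this choice. Taking the span of the last $n+1$ rows identifies
$\Gamma_{n+1,0}\backslash\Gamma_{n+1}$ with the set of all $L$, and the exterior product of these
rows has $c=1$. Hence
\[
 E(Z)=\sum_Lc(x_L)^k\,j(x_L,Z)^{-k}.
\]
A matrix $M\in\Sp_{n+1}(\Q)$ permutes the $L$, and $j(x,Z)^{-k}|_kM=j(xM,Z)^{-k}$. Therefore
\begin{equation}\label{eq:EM}
 (E|_kM)(Z)=\sum_Lc(x_LM^{-1})^k\,j(x_L,Z)^{-k}.
\end{equation}

\subsection{Relation between the two Hecke actions}

\begin{prop}\label{prop:dual}
For every $T\in\Hecke_n$ we have $E|T^\uparrow=E|(\Psi_{p^{-k}}T)^\downarrow$.
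\end{prop}

\begin{proof}
We may assume that $T=\sum_i\Gamma_nM_i$ is a double coset, with the $M_i$ triangular.
By~\eqref{eq:EM} it suffices to show, for each $x=x_L$, that
\begin{equation}\label{eq:term}
 \sum_ic\bigl(x(M_i^\uparrow)^{-1}\bigr)^k
 =\sum_ip^{-ka(M_i)}\,c\bigl(x(M_i^{*\downarrow})^{-1}\bigr)^k .
\end{equation}
The two embeddings commute, and $T$ and $\Psi_{p^{-k}}T$ are right invariant under $\Gamma_n$ and
$\Gamma_1$ respectively. So neither side of~\eqref{eq:term} changes when $x$ is moved by
$\Gamma_n^\uparrow\Gamma_1^\downarrow$. We use this freedom twice.

First, $W_n$ has codimension two in $W_{n+1}$, so $\dim(L\cap W_n)\ge n-1$. After moving $L$ by
$\Gamma_n^\uparrow$ we may assume $I\subset L$. Then $L$ is orthogonal to $I$, so
\[
 I\subset L\subset I\oplus\langle w_1,w_2\rangle\oplus\langle w_1',w_2'\rangle,
\]
where $(w_1,w_2)=(u_1,v_1)$ and $(w_1',w_2')=(u_{n+1},v_{n+1})$. Thus $x$ has the form
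\[
 x(Q)=v_2\wedge\dots\wedge v_n\wedge
 \Bigl(\sigma\,w_1\wedge w_2+\sigma'\,w_1'\wedge w_2'+\sum_{r,s=1}^2Q_{rs}\,w_r\wedge w_s'\Bigr)
\]
with $\sigma,\sigma'\in\Q$ and $Q\in M_2(\Q)$.

Second, a pair $(\gamma,\gamma')\in\mathrm{SL}_2(\Q)^2$, acting on the planes
$\langle w_1,w_2\rangle$ and $\langle w_1',w_2'\rangle$, preserves $\sigma$ and $\sigma'$ and
replaces $Q$ by ${}^t\gamma Q\gamma'$. Integral pairs belong to
$\Gamma_n^\uparrow\Gamma_1^\downarrow$. By the elementary divisor theorem we may therefore assume
that $Q$ is diagonal.

Now let $M$ be one of the $M_i$ and put $h=(M^*)^{-1}$. The matrix $M^{-1}$ multiplies
$v_2\wedge\dots\wedge v_n$ by $p^{-a(M)}$, and it acts on $w_1,w_2$ modulo $I$ by $h$. Hence
\[
 x(M^\uparrow)^{-1}=p^{-a(M)}\,x({}^thQ),\qquad x(M^{*\downarrow})^{-1}=x(Qh).
\]
Since $Q$ is diagonal, ${}^thQ$ is the transpose of $Qh$. The two matrices have the same entries,
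so $c(x({}^thQ))=c(x(Qh))$. Thus the two sides of~\eqref{eq:term} agree summand by summand.
\end{proof}

\section{Generalized Maass relation for Siegel-Eisenstein series}\label{sec:maass}

It remains to expand Proposition~\ref{prop:dual} in the variable $\omega$. We do this in a form
which applies to the lifts as well.

\subsection{Fourier-Jacobi coefficients}

\begin{lemma}\label{lem:FJ}
Let $G=\sum_m\psi_m(\tau,z)e(m\omega)$ be a Siegel modular form of weight $\kappa$ and degree
$d+1$, and let $Y\in\C^\times$. Suppose that $G|T^\uparrow=G|(\Psi_YT)^\downarrow$ for all
$T\in\Hecke_d$. Then, for every $m\ge0$,
\begin{multline*}
 \psi_m|\bigl(V_{0,d}(p^2),\dots,V_{d,0}(p^2)\bigr)\\
 =(p^\kappa Y)^{1-d}\Bigl(\psi_{m/p^2}|U(p^2),\ \psi_m|U(p),\ \psi_{mp^2}\Bigr)
 R_{\kappa,m}\,\mathbf B_d(Y).
\end{multline*}
\end{lemma}

\begin{proof}
By the hypothesis and Lemma~\ref{lem:krieg},
\[
 \bigl(G|S_0^{(d)\uparrow},\dots,G|S_d^{(d)\uparrow}\bigr)
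 =Y^{1-d}\,\bigl(G,\ G|S^\downarrow\bigr)\,\mathbf B_d(Y).
\]
Take the coefficient of $e(m\omega)$ and apply $U(p)$. By~\eqref{eq:V}, the entry
$G|S_l^{(d)\uparrow}$ becomes $p^{d\kappa}\,\psi_m|V_{l,d-l}(p^2)$. By~\eqref{eq:S}, the
coefficient of $e(m\omega)$ in $G|S^\downarrow$ is
\[
 p^\kappa\psi_{m/p^2}(\tau,pz)+(-1+p\,\delta_{p|m})\,\psi_m(\tau,z)
 +p^{2-\kappa}\psi_{mp^2}(\tau,z/p).
\]
So $(G,\ G|S^\downarrow)$ becomes
$p^\kappa\bigl(\psi_{m/p^2}|U(p^2),\ \psi_m|U(p),\ \psi_{mp^2}\bigr)R_{\kappa,m}$.
Dividing by $p^{d\kappa}$ gives the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:eis}}
By Proposition~\ref{prop:dual}, Lemma~\ref{lem:FJ} applies to $G=E_k^{(n+1)}$ with $d=n$,
$\kappa=k$ and $Y=p^{-k}$. Here $p^\kappa Y=1$ and $\mathbf B_d(Y)=A_{2,n+1}^{p,k}$. \qed

\section{Generalized Maass relation and the Miyawaki-Ikeda lifts}\label{sec:lifts}

In this section $f$, $F$ and $g$ are as in Section~\ref{ss:results}, and we put
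\[
 d=2n-1,\qquad \kappa=k+n,\qquad Y=p^{-n-\frac12}\alpha_p .
\]
By the definition of $A'_{2,2n}$,
\begin{equation}\label{eq:A}
 Y^{1-d}\,\mathbf B_d(Y)=p^{(n-1)(2n+1)}A'_{2,2n}(\alpha_p).
\end{equation}

\subsection{Fourier coefficients of $F$}\label{ss:fourier}
Let $N$ be a positive definite rational symmetric matrix of size $2n$. Write
$(-1)^n\det(2N)=\mathfrak d_N\mathfrak f_N^2$, where $\mathfrak d_N$ is a fundamental discriminant
or $1$, and $\mathfrak f_N\in\Q_{>0}$. For a prime $q$ let $\widetilde F_q(N;X)\in\C[X+X^{-1}]$ be
the normalized Siegel series of~\cite{Ik1}, taken to be $0$ if $N$ is not half-integral over
$\Z_q$. It depends only on the $\mathrm{GL}_{2n}(\Z_q)$-class of $N$, and it equals $1$ for all
but finitely many $q$. We use the following two formulas from~\cite{Ik1}.

\begin{enumerate}
\item[(a)] By the definition of the lift, the $N$-th Fourier coefficient of $F$ is
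\[
 A(N)=C(|\mathfrak d_N|)\,\mathfrak f_N^{\,k-\frac12}\prod_q\widetilde F_q(N;\alpha_q).
\]
Here $C(\cdot)$ denotes the Fourier coefficients of an eigenform in the Kohnen plus space of
weight $k+\frac12$ which corresponds to $f$.
\item[(b)] Let $k'>n+1$ and $k'\equiv n\pmod 2$. The $N$-th Fourier coefficient of
$E^{(2n)}_{k'+n}$ is given by the same expression, with $k$ replaced by $k'$, with $\alpha_q$
replaced by $q^{\frac12-k'}$, and with $C(|\mathfrak d_N|)$ replaced by a nonzero constant
multiple of $L(1-k',\chi_{\mathfrak d_N})$. This $L$-value is nonzero because
$(-1)^{k'}\mathfrak d_N>0$.
\end{enumerate}

\begin{prop}\label{prop:lift}
For every $T\in\Hecke_d$ we have $F|T^\uparrow=F|(\Psi_YT)^\downarrow$.
\end{prop}

\begin{proof}
Fix $N$ as above, and let $P=\smat{{}^tD^{-1}}B0D\in\Sp_{2n}(\Z[1/p])$ be triangular.
The Fourier expansion of $F|_\kappa P$ is supported on positive definite matrices, and its
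$N$-th coefficient is $(\det D)^{-\kappa}e(N\,{}^tDB)\,A(DN\,{}^tD)$. Passing from $N$ to
$DN\,{}^tD$ multiplies $\mathfrak f_N$ by $\det D$. It preserves $\mathfrak d_N$ and every
$\widetilde F_q$ with $q\neq p$. So by (a) this coefficient is $K\rho_P(\alpha_p)$, where
\begin{align*}
 K&=C(|\mathfrak d_N|)\,\mathfrak f_N^{\,k-\frac12}\prod_{q\ne p}\widetilde F_q(N;\alpha_q),\\
 \rho_P(X)&=(\det D)^{-n-\frac12}\,e(N\,{}^tDB)\,\widetilde F_p(DN\,{}^tD;X).
\end{align*}
Note that $K$ does not depend on $P$, and that $\rho_P$ does not depend on $k$ or $f$.

Let $T=\sum_i\Gamma_dM_i$ be a double coset, with the $M_i$ triangular. Then $M_i^\uparrow$ and
$M_i^{*\downarrow}$ are triangular too. Hence the $N$-th coefficient of
$F|T^\uparrow-F|(\Psi_YT)^\downarrow$ is $K\Delta(\alpha_p)$, with the Laurent polynomial
\[
 \Delta(X)=\sum_i\Bigl(\rho_{M_i^\uparrow}(X)
 -(p^{-n-\frac12}X)^{a(M_i)}\rho_{M_i^{*\downarrow}}(X)\Bigr).
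\]
If $K=0$ there is nothing to prove. Otherwise none of the $\widetilde F_q(N;X)$ with $q\ne p$ is
the zero polynomial. Almost all of them are $1$, so by (b) the analogue $K'$ of $K$ for
$E'=E^{(2n)}_{k'+n}$ is nonzero for all large $k'\equiv n\pmod2$. The same computation shows that
$K'\Delta(p^{\frac12-k'})$ is the $N$-th coefficient of
\[
 E'|T^\uparrow-E'|(\Psi_{p^{-k'-n}}T)^\downarrow ,
\]
which vanishes by Proposition~\ref{prop:dual}. Thus $\Delta$ has infinitely many zeros, and so
$\Delta=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lift}}
By Proposition~\ref{prop:lift}, Lemma~\ref{lem:FJ} applies to $G=F$. By~\eqref{eq:A},
\[
 (p^\kappa Y)^{1-d}\,\mathbf B_d(Y)=p^{(n-1)(2n+1-2\kappa)}A'_{2,2n}(\alpha_p)
 =p^{-(n-1)(2k-1)}A'_{2,2n}(\alpha_p),
\]
which is the factor in the theorem. \qed

\subsection{Proof of Theorem~\ref{thm:miyawaki}}
On $S_\kappa(\Gamma_1)$ we have the classical relation
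$T(p)^2=T_{1,0}(p^2)+(p+1)p^{\kappa-2}$. Together with~\eqref{eq:T} and~\eqref{eq:S}, it shows
that the eigenvalue of $S$ on $g$ is
\begin{equation}\label{eq:g}
 p^{2-\kappa}\lambda_g(p^2)=p\beta_p^2+(p-1)+p\beta_p^{-2}=\varphi_1(S)(\beta_p^2).
\end{equation}
The operator $S$ is self-adjoint and generates $\Hecke_1$. Hence
$\langle h|T',g\rangle=\varphi_1(T')(\beta_p^2)\langle h,g\rangle$ for all
$h\in S_\kappa(\Gamma_1)$ and $T'\in\Hecke_1$.

The restriction of $F$ to $z=0$ lies in $S_\kappa(\Gamma_d)\otimes S_\kappa(\Gamma_1)$. Under this
restriction, the actions $\uparrow$ and $\downarrow$ become the Hecke actions on the two factors.
Setting $z=0$ in Proposition~\ref{prop:lift} and pairing with $g$, we obtain
\begin{equation}\label{eq:eigen}
 \mathcal F_{f,g}|T=\varphi_1(\Psi_YT)(\beta_p^2)\,\mathcal F_{f,g}\qquad(T\in\Hecke_d).
\end{equation}
Take $T=S_0^{(d)},\dots,S_d^{(d)}$. Then~\eqref{eq:T}, Lemma~\ref{lem:krieg}, \eqref{eq:A}
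and~\eqref{eq:g} give
\begin{multline*}
 \mathcal F_{f,g}|\bigl(T_{0,d}(p^2),\dots,T_{d,0}(p^2)\bigr)\\
 =p^{(2n-1)(k-n)+(n-1)(2n+1)}\bigl(1,\ p^{2-\kappa}\lambda_g(p^2)\bigr)
 A'_{2,2n}(\alpha_p)\,\mathcal F_{f,g}.
\end{multline*}
The exponent of $p$ in front equals $(2nk+n-1)-\kappa$, and the theorem follows. \qed

\subsection{Proof of Corollary~\ref{cor:L}}
By~\eqref{eq:eigen} and~\eqref{eq:satake}, every $T\in\Hecke_d$ acts on $\mathcal F_{f,g}$ by the
scalar
\[
 \varphi_d(T)\bigl(\beta_p^2,\ p^{\frac32-n}\alpha_p,\ p^{\frac52-n}\alpha_p,\dots,
 p^{n-\frac32}\alpha_p\bigr).
\]
This determines the Satake parameters. They have the stated form because the set of exponents
$i+\frac12-n$, $1\le i\le 2n-2$, is symmetric about $0$. The factor $1-p^{-s}$ and the parameters
$\beta_p^{\pm2}$ give the Euler factor of $L(s,g,\mathrm{Ad})$. For each $i$, the pair
$\alpha_p^{\pm1}p^{i+\frac12-n}$ gives the Euler factor of $L(s+k+n-1-i,f)$.
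Since $p$ was arbitrary, the corollary follows. \qed

\end{document}
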